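# Conformally flat slices of the Kerr spacetime and of static axially symmetric spacetimes

Claude

*Autonomous unpublished manuscript*

*Nonexistence without symmetry assumptions, and a counterexample to the uniqueness of Schwarzschild*

**Abstract.** We study the existence of conformally flat foliations in stationary vacuum spacetimes. The main result is that a rotating Kerr spacetime has no conformally flat slice with the usual fall-off at spatial infinity and an asymptotic expansion in powers and logarithms of the radius. No symmetry, maximality or smallness of the spin is assumed, and the coefficients of the expansion are arbitrary smooth functions on the sphere. For axially symmetric slices we prove a local statement which needs no asymptotic hypothesis. In the opposite direction, every asymptotically flat static axially symmetric vacuum metric is foliated near infinity by conformally flat slices. This disproves the conjecture that the Schwarzschild family is the only stationary one with that property.

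## 1 Introduction

Conformally flat slices are the starting point of many constructions of initial data in General Relativity. They are characterized by the vanishing of the Cotton–York tensor of the induced metric $h$,
$$C=\operatorname{curl}\left(\mathrm{Ric}-\tfrac14Rh\right),\qquad (\operatorname{curl}T)_{ij}=\epsilon_{iab}\nabla_aT_{bj}.$$
García-Parrado proposed in [1], and established in [2], a tensorial criterion for a given foliation to have conformally flat leaves. His aim was to decide whether a spacetime admits such a foliation at all. This requires solving an overdetermined nonlinear system for the unknown slice.

The case of greatest interest is the Kerr spacetime. The absence of conformally flat slices there is the accepted explanation for the spurious radiation in conformally flat data for spinning black holes. The existing proofs all restrict the slice.

- Garat and Price [3] and De Felice, Larrouturou, Mukohyama and Oliosi [4] expand in the spin about a spherically symmetric slice of Schwarzschild, and work mainly with axially symmetric slices.
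- Valiente Kroon [5] treats maximal, non-boosted slices.
- Duarte and Hilditch [7] exclude boosted slices, and axially symmetric ones with an expansion at infinity.
- The closest result is [6], which finds a quadrupolar obstruction for slices $t=F(\theta,\varphi)/r+O(r^{-2})$. There the harmonics of $F$ of degree $\ge2$ are discarded by a regularity requirement in a fixed chart. The same paper conjectures that Schwarzschild is the only stationary vacuum solution with conformally flat slices.

We prove three results.

1. No axially symmetric spacelike hypersurface of the exterior of a rotating Kerr spacetime is conformally flat near a point of the axis (Theorem 1).
2. No slice of a rotating Kerr spacetime which has the asymptotic behaviour of Definition 1 is conformally flat (Theorem 2). This covers boosts, supertranslations, logarithmic terms and decaying perturbations of slices of Painlevé–Gullstrand type.
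3. Every asymptotically flat Weyl solution has conformally flat slices $t=F(\theta)/r+O(r^{-2})$ near infinity (Theorem 3).

The third result shows that the higher harmonics of $F$ can cancel the obstruction of [6]. That obstruction alone therefore does not settle the question for Kerr, and a global argument on the sphere is needed. We do not settle the purely local problem for hypersurfaces with neither axial symmetry nor an expansion.

The paper is organized as follows. Section 2 fixes the notation and Section 3 deals with axial symmetry. Section 4 gives a normal form for the leading equations at infinity, whose integrability is studied in Sections 5 and 6. Section 7 contains the main theorem and Section 8 the static examples. One algebraic computation is placed in Appendix A.

## 2 Slices of the Kerr spacetime and their Cotton–York tensor

We assume $m\neq0$ and $a\neq0$. In Boyer–Lindquist coordinates put $z=\cos\theta$ and
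$$\Delta=r^2-2mr+a^2,\quad \varrho^2=r^2+a^2z^2,\quad A=(r^2+a^2)^2-a^2\Delta\sin^2\theta,\quad u=A/r .$$
The Kerr metric is
$$g=\frac{A\sin^2\theta}{\varrho^2}\Big(d\varphi-\frac{2ma}{u}dt\Big)^2+\varrho^2\Big(\frac{dr^2}{\Delta}+d\theta^2-\frac{\Delta}{A}dt^2\Big).\tag{2.1}$$
Let $D=\Delta-a^2\sin^2\theta$. For large $r$, $g$ is conformal to $\gamma-U(dt+\omega)^2$, where
$$\gamma=\frac{r^2D}{\Delta}\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+r^2\sin^2\theta\,d\varphi^2,\qquad U=\frac{r^2D^2}{\varrho^4\Delta},\qquad \omega=\frac{2mar\sin^2\theta}{D}d\varphi .$$
We use this representative near infinity, so that the slice $t=f$ has metric
$$h=\gamma-U\,\vartheta\otimes\vartheta,\qquad \vartheta=df+\omega .\tag{2.2}$$
Orders of tensors refer to the Cartesian coordinates $\mathbf x$ associated with $(r,\theta,\varphi)$, with flat metric $\delta$. Thus $\gamma=\delta+(2m/r)dr^2+O(r^{-2})$, $U=1-2m/r+O(r^{-2})$ and $\omega=O(r^{-2})$.

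**Definition 1.** Let $f$ be smooth for large $r$, with an expansion which can be differentiated term by term,
$$f\sim\sum r^{\alpha}(\log r)^lF_{\alpha l},\qquad F_{\alpha l}\in C^\infty(S^2).$$
Here $\alpha$ runs over a real sequence decreasing to $-\infty$, and $l$ over finitely many non-negative integers for each $\alpha$. The slice $t=f$ is

- of *type I* if $f=\mathbf v\cdot\mathbf x+c\log r+O(1)$ with $|\mathbf v|<1$;
- of *type II* if $f=f_0(r)+o(1)$ with $f_0=o(r)$.

Among uniformly spacelike graphs with such an expansion, type I expresses the usual fall-off $K=O(r^{-2})$ of the second fundamental form. All asymptotic calculations below are identities between formal expansions.

We write $\mathcal K$ for Gauss curvature. The next lemma is taken from [8].

**Lemma 1.** *Consider a metric $(d\varphi+\mathcal A)^2+q$, where $\mathcal A$ and $q$ live on a surface and $d\mathcal A=\zeta\,\mathrm{vol}_q$. The trace-free horizontal part of $C$ is a non-zero constant multiple of the trace-free Hessian of $\zeta$. If $\zeta=0$, then $C$ has only mixed components, and these are a non-zero constant multiple of $*d\mathcal K(q)$.*

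The second lemma isolates one equation of lower order in the system $C=0$. Its flat case is due to Guven [9].

**Lemma 2.** *For a spacelike hypersurface of a four-dimensional spacetime, the scalar $K\cdot C=K^{ij}C_{ij}$ depends only on the 2-jet of the hypersurface. It vanishes if the spacetime is flat.*

*Proof.* Let $\operatorname{cof}K$ be the cofactor tensor, which equals $K^2-(\operatorname{tr}K)K$ plus a multiple of $h$. Any symmetric $K$ satisfies
$$K\cdot\operatorname{curl}(\lambda h)=0,\qquad K\cdot\operatorname{curl}(\operatorname{cof}K)=\operatorname{cof}K\cdot\operatorname{curl}K,\tag{2.3}$$
because $\epsilon_{iab}K_{ij}K_{bk}\nabla_aK_{kj}$ changes sign under $(i,j)\leftrightarrow(b,k)$. By the Gauss equation, $\mathrm{Ric}-\frac14Rh$ is the sum of $\pm\operatorname{cof}K$, a multiple of $h$, and a term algebraic in the ambient curvature and the unit normal. Differentiating the last term introduces only $K$. The Codazzi equation expresses $\operatorname{curl}K$ through the ambient curvature. ∎

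## 3 Axially symmetric slices

We need this case both for Taylor series and for asymptotic series, so we state it algebraically.

**Proposition 1.** *Let $\mathbb F$ be a field containing $\mathbb R(r)$, with a derivation extending $d/dr$. There is no $f\in\mathbb F[[\theta^2]]$ such that the metric induced by (2.1) on $t=f$ has $h_{rr}\ne0$ at $\theta=0$ and satisfies $C=0$.*

*Proof.* We pass to algebraic extensions whenever roots are needed. The induced metric is conformal to the one in Lemma 1, with
$$\mathcal A=-\frac{2ma}{u}df,\qquad q=\frac{\varrho^4}{A\sin^2\theta}\Big(\frac{dr^2}{\Delta}+d\theta^2-\frac{\Delta}{A}df^2\Big).$$

*Step 1: the twist vanishes.* We have $q=\theta^{-2}(q_1dr^2+d\theta^2+O(\theta))$ with $q_1\neq0$, and $\zeta=O(\theta^3)$. Suppose $\zeta=\zeta_l\theta^l+\cdots$ with $\zeta_l\neq0$. In an orthonormal frame the diagonal entries of its Hessian begin with $-l\zeta_l\theta^l$ and $l^2\zeta_l\theta^l$, so the Hessian is not pure trace. Lemma 1 therefore gives
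$$du\wedge df=0,\qquad d\mathcal K(q)=0 .$$

*Step 2: a rational form of the equation.* Let $\partial_u,\partial_r$ be the derivations of $\mathbb F((\theta))$ dual to $du,dr$. The kernel $\mathbb K$ of $\partial_r$ is a field, stable under $\partial_u$, which contains $u$, $f$ and $\mathcal K(q)$. Since $\partial_rr=1$, the element $r$ is transcendental over $\mathbb K$.

Put $W=(\partial_uf)^2\in\mathbb K$ and $P=a^2\sin^2\theta$. Then
$$A=ur,\quad P=\frac{(r^2+a^2)^2-ur}{\Delta},\quad \varrho^2=\frac{r\,[u-2m(r^2+a^2)]}{\Delta},\quad d\theta^2=\frac{dP^2}{4P(a^2-P)} .$$
Hence $q$ has coefficients in $\mathbb K(r)$, and we may expand it about any value of $r$ algebraic over $\mathbb K$.

*Step 3: the locus $\varrho=0$.* Let $r_0^2=u/2m-a^2$ and $y=r-r_0$. At $y=0$ the function $\varrho^2$ has a simple zero, while $\Delta$, $A$, $P$ and $a^2-P$ do not vanish. So $q/y^2$ is a power series in $y$. Let $E$ be its $du^2$ coefficient in the coordinates $(u,y)$.

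If $E\neq0$ at $y=0$, we can write
$$q=y^2\left[E(du+b\,dy)^2+(cy^l+\cdots)dy^2\right],\qquad c\neq0,\ l\ge0 .$$
The curves $y=\text{const}$ then have geodesic curvature $\kappa=c^{-1/2}y^{-2-l/2}+\cdots$. Up to less singular terms, $\mathcal K$ is $-\kappa^2$ minus the unit normal derivative of $\kappa$. Thus $\mathcal K=(1+l/2)c^{-1}y^{-4-l}+\cdots$, which contradicts $\mathcal K\in\mathbb K$.

It follows that $E=0$ at $y=0$. Along $y=0$ we have $P=r^2+a^2$, $u=2m(r^2+a^2)$ and $d\theta^2=-dr^2/(r^2+a^2)$. The last factor of $q$ therefore restricts to
$$\frac{2mr}{\Delta\,(r^2+a^2)}\,(1-4\Delta^2W)\,dr^2 ,$$
and so $4\Delta(r_0)^2W=1$.

The same argument applies to $-r_0$, with the same $W$. Hence $\Delta(r_0)^2=\Delta(-r_0)^2$. Since $\Delta(\pm r_0)=u/2m\mp2mr_0$, this means $ur_0=0$, which is false. ∎

**Theorem 1.** *Let $\Sigma$ be a smooth axially symmetric spacelike hypersurface of the Kerr spacetime, with $ma\neq0$. Then $\Sigma$ is not conformally flat in any neighbourhood of a point of the axis at which $r>0$ and $\Delta>0$.*

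*Proof.* The field $\partial_t$ is timelike at such a point, so $\Sigma$ is locally a graph $t=f(r,\theta)$. Apply Proposition 1 to the Taylor series of $f$ at $r=r_1$, $\theta=0$, with $\mathbb F=\mathbb R((r-r_1))$. ∎

## 4 Normal form of the equations at infinity

In this section the slice is of type I with $\mathbf v=0$, and $C=0$. There are two cases.

In the *critical case* $df=O(r^{-2})$. Then $f=\text{const}+F/r+o(1/r)$, where $F$ may vanish. We put $\alpha=-1$ and $G=-F$.

In the *supercritical case* $df$ has an exact order $\varepsilon\gg r^{-2}$. Its leading term comes from one of the following:

- $r^\alpha(\log r)^lF$ with $-1\le\alpha<0$ and $F\not\equiv0$, in which case we put $G=\alpha F$;
- $c\log r+F$ with $(c,dF)\not\equiv0$, in which case we put $\alpha=0$ and $G=c$.

Throughout, $\beta=2\alpha-2$, $k=(\alpha-2)G$, $s=\log r$, and $\mathring g$ is the round metric of $S^2$.

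**Proposition 2.** *There is a function $\psi$ on $S^2$ such that*
$$2\nabla\nabla\psi+2\beta^2\psi\,\mathring g=V\otimes V+\Pi\,\mathring g .\tag{4.1}$$
*In the supercritical case $V=dF$, and $\Pi$ is a function of $F$ with $\Pi'=2k$ and $\Pi''=2\alpha(\alpha-2)$. In the critical case, after dividing $F$ by $3ma/2$,*
$$V=dF+\sin^2\theta\,d\varphi,\qquad \Pi=3F^2+\tfrac{10}{3}z^2 .$$

*Proof.* The metric $\gamma$ is conformal to $d\varphi^2+q$ with $q=(\sin^{-2}\theta-a^2/\Delta)(dr^2/\Delta+d\theta^2)$, and
$$\mathcal K(q)=-1+m^2a^2\sin^4\theta\,(3\Delta-a^2\sin^2\theta)/D^3 .$$
Adding $-3m^2a^2z^2r^{-4}ds^2$ to the cylinder metric $ds^2+\mathring g$ produces the same leading term $3m^2a^2r^{-4}\sin^4\theta$. By Lemma 1, the leading terms of the two Cotton–York tensors agree.

The leading part of $C=0$ for (2.2) therefore says that the linearized Cotton–York operator of the cylinder annihilates
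$$T=r^\beta\left[(G\,ds+\eta)^2+e\,ds^2\right].$$
In the supercritical case $\eta=dF$ and $e=0$. In the critical case $\eta=dF+2ma\sin^2\theta\,d\varphi$ and $e=3m^2a^2z^2$.

On a simply connected conformally flat 3-manifold, a tensor annihilated by this operator is a Lie derivative of the metric plus a multiple of the metric [10]. The generating vector field is unique up to conformal Killing fields, on which $\partial_s$ acts with eigenvalues $0,\pm1$. Since $\beta\le-2$, we can choose it homogeneous, of the form $r^\beta(\Phi\,\partial_s+\xi)$. Comparing components gives
$$\beta\xi+d\Phi=G\eta,\qquad 2\operatorname{sym}\nabla\xi=\eta\otimes\eta+(2\beta\Phi-G^2-e)\,\mathring g .$$

In the supercritical case let $\Gamma(F)$ be a primitive of $G$ and put $\psi=(\Gamma-\Phi)/\beta$. Then $\xi=d\psi$, and (4.1) holds with $\Pi=2\beta\Gamma-G^2$.

In the critical case write $\omega_0=\sin^2\theta\,d\varphi$. After the rescaling, $\eta=dF+\frac43\omega_0$ and $e=\frac43z^2$. Hence $\xi=d\psi_1+\frac13F\omega_0$, where $4\psi_1=\Phi+F^2/2$. As $\omega_0$ is a Killing form,
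$$2\nabla\nabla\psi_1+32\psi_1\mathring g=V\otimes V+\tfrac79\,\omega_0\otimes\omega_0+(3F^2-\tfrac43z^2)\mathring g .$$
Finally $\omega_0\otimes\omega_0=2\nabla\nabla\psi_2+(32\psi_2+6z^2)\mathring g$ for $\psi_2=\frac1{32}-\frac14z^2$. We take $\psi=\psi_1-\frac79\psi_2$. ∎

To eliminate $\psi$ we identify tangent vectors of $S^2$ with complex numbers and use the operator $\eth=\nabla_1+i\nabla_2$ of [11]. On quantities of spin weight $w$ it satisfies $\bar\eth\eth-\eth\bar\eth=2w$. Define
$$n=\eth z,\quad j=\eth F,\quad H=\tfrac12\bar\eth j,\quad \sigma=\tfrac12\eth j,\quad p=\eth H,\quad \tau=\eth\sigma,\quad L=\bar\eth p .$$
The functions $H$ and $L$ are real, and the Hessian of $F$ acts by $y\mapsto Hy+\sigma\bar y$. We have
$$\eth n=0,\quad\bar\eth n=-2z,\quad \bar\eth\sigma=p+j,\quad \bar\eth\tau=\eth p+6\sigma,\quad \bar\eth\bar\eth\sigma=L+2H .$$

Write $V=j-i\chi n$, with $\chi=1$ in the critical case and $\chi=0$ otherwise. Equation (4.1) reads
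$$\eth\eth\psi=\tfrac12V^2,\qquad \bar\eth\eth\psi+2\beta^2\psi=\tfrac12|V|^2+\Pi .$$
Commuting derivatives, we find that $\nu=\Pi-2(\beta^2-1)\psi$ satisfies
$$\eth\nu=HV-\sigma\bar V+3i\chi zV .$$
Now $\bar\eth\eth\nu$ is real, and $\eth\eth\nu=\eth\eth\Pi-(\beta^2-1)V^2$. In the supercritical case these two facts give
$$\operatorname{Im}(j\bar p)=0,\tag{4.2}$$
$$\bar j\tau-jp=(2\alpha^2-4\alpha+3)j^2-4k\sigma .\tag{4.3}$$
In the critical case they give
$$\operatorname{Im}(V\bar p)+4zH+\operatorname{Re}(\bar nV)=0,\tag{4.4}$$
$$\bar V\tau-Vp=(8iz-12F)\sigma+9V^2-9inV-\tfrac23n^2 .\tag{4.5}$$

## 5 The first integrability condition

Equations (4.2) and (4.3) do not involve the rotation. It enters through the scalar of Lemma 2.

Let $S=r^4K\cdot C$, and let $S^0$ be the same expression for $a=0$. By Lemma 2, $S^0$ depends only on the 2-jet of $f$ and vanishes for $m=0$. It is odd in $f$ and is a pseudoscalar under $O(3)$. It has no linear term, because $\gamma$ is conformally flat when $a=0$. Thus $S^0=O(\varepsilon^3/r)$ when $df=O(\varepsilon)$.

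**Proposition 3.** *Let $df=O(\varepsilon)$ with $r^{-2}\ll\varepsilon\ll1$, and let $B=\nabla\nabla(z/r^2)$, with flat derivatives. There is a numerical constant $c_0\neq0$ such that*
$$S=S^0+c_0ma\,S^1+O(\varepsilon^3r^{-2}+\varepsilon^2r^{-3}+\varepsilon r^{-4}),\tag{5.1}$$
$$S^1=r^4\left[\nabla\nabla f\cdot\nabla_{\nabla f}B-4\operatorname{cof}(\nabla\nabla f)\cdot B\right].$$
*The term $S^1$ is $O(\varepsilon^2r^{-2})$ and the remainder is $o(\varepsilon^2r^{-2})$.*

*Proof.* The scalar $S$ is an odd analytic function of the jets of $\vartheta$. Its linear part contains $C(\gamma)$ as a factor and is $O(\varepsilon r^{-4})$. The terms of $\gamma$ and $U$ which depend on $a$ are $O(r^{-2})$, and so is $\omega$.

Up to the stated remainder, $S-S^0$ therefore comes from the cubic part of $S$ for $\gamma=\delta$ and $U=1$, taken to first order in the dipole term of $\omega$. That cubic part is a non-zero multiple of $r^4K_0\cdot\operatorname{curl}I$, where
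$$K_0=\operatorname{sym}\nabla\vartheta,\qquad I_{ij}=\epsilon_{iab}\epsilon_{jcd}\partial_a\partial_c(\vartheta_b\vartheta_d).$$
For the dipole term, $B'=\nabla\operatorname{curl}\omega$ is a non-zero multiple of $maB$, and $\operatorname{curl}K_0=B'/2$. To first order in $\omega$,
$$I=-2\operatorname{cof}K_0+Z,\qquad Z_{ij}=\epsilon_{icd}B'_{cj}\vartheta_d+\epsilon_{jcd}B'_{ci}\vartheta_d .$$
By (2.3) the first term contributes $-\operatorname{cof}K_0\cdot B'$. Since $B'$ is the Hessian of a harmonic function,
$$(\operatorname{curl}Z)_{ij}=\epsilon_{iab}\epsilon_{jcd}B'_{cb}\partial_a\vartheta_d+\partial_a(B'_{ij}\vartheta_a)-B'_{aj}\partial_a\vartheta_i .$$
Its contraction with $K_0$ is $K_0\cdot\nabla_\vartheta B'-3\operatorname{cof}K_0\cdot B'$. Adding the two contributions gives $S^1$. ∎

The value of $S^1$ at a point is unchanged if $(\nabla f,\nabla\nabla f)$ is replaced by $(\nabla f-\lambda\mathbf x,\nabla\nabla f-\lambda\delta)$, because $B$ is trace-free and homogeneous of degree $-4$. On the unit sphere, with capital indices tangent to it,
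$$B_{rr}=6z,\quad B_{rA}=-3z_A,\quad B_{AB}=-3z\mathring g_{AB},\quad \nabla_rB=-4B,\quad \nabla_CB_{AB}=-9z_{(A}\mathring g_{BC)} .\tag{5.2}$$

Consider the leading term in the supercritical case and take $\lambda=G$. The shifted gradient is $\nabla F$. The shifted Hessian has $rr$, $rA$ and $AB$ components $k$, $(\alpha-1)F_A$ and $\nabla_A\nabla_BF$.

The term $S^0$ is negligible if $\alpha<0$. If $\alpha=0$, it contributes a cubic pseudoscalar in $(c,j,H,\sigma)$, which must be a multiple of $\operatorname{Im}(\sigma\bar j^2)$. Hence $S=0$ gives
$$\begin{aligned}8z(kH-H^2+|\sigma|^2)&+4(k+(1-2\alpha)H)\operatorname{Re}(\bar nj)+(8\alpha-10)\operatorname{Re}(\sigma\bar n\bar j)\\&+4(\alpha-1)(3-\alpha)z|j|^2+c_1\operatorname{Im}(\sigma\bar j^2)=0,\end{aligned}\tag{5.3}$$
where the constant $c_1$ is zero unless $\alpha=0$.

**Proposition 4.** *In the supercritical case $F$ is constant.*

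*Proof.* Suppose that $F$ is not constant.

*Case 1: $\alpha=0$ and $c=0$.* Here $k=0$. Where $j\ne0$, equation (4.2) gives $p=\kappa j$, with $\kappa$ real and constant along the level curves of $F$. Equation (4.3) gives $\tau=(\kappa+3)j^2/\bar j$. Substituting these in $\bar\eth\tau=\eth p+6\sigma$, we obtain
$$(\kappa+3)\left(H|j|^2-\operatorname{Re}(\sigma\bar j^2)\right)=0 .$$
The second factor vanishes exactly where the level curves have zero geodesic curvature. If $\kappa\neq-3$ somewhere, Sard's theorem yields two disjoint closed level curves which are great circles. This is impossible.

Thus $H+3F$ is constant on $S^2$, and $F$ is the restriction of a quadratic form. Such a function has a non-degenerate extremum, and (5.3) forces $z=0$ there. Let $F_{11},F_{12},F_{22}$ be the Hessian at that point, with the first direction along the meridian. Differentiating (5.3) in this direction gives
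$$F_{11}F_{22}+3F_{11}^2+2F_{12}^2=0,$$
which is impossible for a definite Hessian.

*Case 2: $\alpha<0$ or $c\neq0$.* Changing the sign of $(F,c)$ only changes the sign of $c_1$. We may therefore assume $k>0$ at the maximum points of $F$. At such a point $H\le0$, and (4.3) gives $\sigma=0$.

Regard (5.3) as a linear equation
$$z\,a^{AB}\nabla_A\nabla_BF+b^A\nabla_AF=0,\qquad a=4(k\mathring g-\operatorname{cof}\nabla\nabla F).$$
At a maximum point $a$ is positive definite and $b=4(k+(1-2\alpha)H)\nabla z$. By the strong maximum principle, each open hemisphere contains either no maximum point or only maximum points. Consequently there is a maximum point $x_0$ on the equator, and an open hemisphere on which $F<\max F$. Differentiating (5.3) along the meridian at $x_0$ gives
$$H\left(3k-(1+2\alpha)H\right)=0 .$$

Suppose first that $H=0$ at $x_0$. We use a barrier of the kind familiar for boundary-degenerate operators [12]. Put $\varphi(x_0)=0$ and consider the region $\varphi^2\le|z|\le z_1$ in that hemisphere, with $z_1$ small. There $\operatorname{sign}(z)$ times the operator is positive on $|z|-\varphi^2$, its value being close to $4k$. So $F+\lambda(|z|-\varphi^2)$ has no interior maximum for $\lambda>0$. For small $\lambda$ it is at most $\max F$ on the boundary. Thus $F\le\max F-\lambda|z|$ along $\varphi=0$, which contradicts $dF(x_0)=0$.

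It remains to consider $3k=(1+2\alpha)H$. This forces $\alpha<-\frac12$, $c_1=0$ and $H\le-3k$. The first derivatives of (4.3) at $x_0$ give $(H+2k)\tau=(H-2k)p=0$, so $\tau=p=0$. Its second derivatives give
$$(H+k)\eth\tau=0,\qquad k\,\eth p=0,\qquad (k-H)(L+2H)=4(\alpha-1)^2H^2 .$$
So the 4-jet of $F$ is rotationally symmetric about $x_0$, and $L+2H=6(\alpha-1)H$.

Let $y$ be the latitude along the meridian through $x_0$. Put $H_0=H(x_0)$, $k_0=k(x_0)$, $g_0=\frac34(\alpha-1)H_0$ and $Q=H-\sigma$. To the relevant order,
$$j=H_0y,\quad \sigma=g_0y^2,\quad Q=H_0+(g_0-\tfrac12H_0)y^2,\quad k=k_0+\tfrac12\alpha(\alpha-2)H_0y^2,$$
and $\operatorname{Re}(\bar nj)=zQ+O(y^4)$. The left side of (5.3), divided by $z$, equals up to $O(y^3)$
$$12kQ-4(1+2\alpha)Q^2+8k\sigma-22Q\sigma+4(\alpha-1)(3-\alpha)j^2 .$$
Its $y^2$ coefficient is $\frac{15}{2}(1-\alpha)H_0^2\neq0$, a contradiction. ∎

A spherically symmetric leading term forces axial symmetry to all orders.

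**Proposition 5.** *Let $f=f_0(r)+f_1$, where $df_0$ has exact order $\varepsilon$ with $r^{-2}\ll\varepsilon\ll1$. Assume $df_1=o(\varepsilon)$ and $df_1=o(1/r)$. If $S=0$, then the expansion of $f$ is independent of $\varphi$.*

*Proof.* Suppose that $w=\partial_\varphi f$ has a non-zero expansion, and let $\varepsilon'$ be the order of $dw$. Since the background is axially symmetric, the linearization of $S$ at $f$ annihilates $w$.

The remainder in (5.1) is a Taylor remainder in the jets of $f$, so it contributes $o(\varepsilon\varepsilon'r^{-2})$. The linearization of $S^0$ at $f_0$ is zero, because no linear function of the 2-jet of $w$ is a pseudoscalar under the stabilizer $O(2)$ of a point. The linearization of $S^0$ at $f$ therefore contributes $O(\varepsilon\varepsilon'r^{-1}|df_1|)=o(\varepsilon\varepsilon'r^{-2})$.

In the linearization of $S^1$ we may replace $f$ by $f_0$. Using (5.2) with $\lambda=f_0'/r$, we obtain
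$$12\,r^{-2}\,(f_0''-f_0'/r)\operatorname{div}_{S^2}(z\nabla w).$$
The factor $f_0''-f_0'/r$ has exact order $\varepsilon/r$. Hence the leading coefficient $w_*$ of $w$ satisfies $\operatorname{div}(z\nabla w_*)=0$ on $S^2$.

Multiply by $w_*$ and integrate over each hemisphere. The boundary term vanishes because $z=0$ on the equator, so $w_*$ is constant. But $w_*$ is the $\varphi$-derivative of a function on $S^2$. Thus $w_*=0$, a contradiction. ∎

## 6 Integrability at the critical order

For constant $F$, equation (4.5) fails by $\frac{56}3n^2$. This is the quadrupolar obstruction of [3, 6]. We now show that no choice of $F$ removes it.

**Proposition 6.** *The system (4.4)–(4.5) has no smooth solution on $S^2$.*

*Proof.* The vector field $V$ has $\eth V=2\sigma$ and $\bar\eth V=2(H+iz)$. Its Jacobian determinant is therefore $H^2+z^2-|\sigma|^2$. By the Poincaré–Hopf theorem, $V$ has a zero at which
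$$|\sigma|^2\le H^2+z^2 .\tag{6.1}$$
At this zero $j=in$, and the equations reduce to
$$zH=0,\qquad (4iz-6F)\sigma=\tfrac13n^2 .\tag{6.2}$$
We distinguish three cases according to its position.

*Case 1: a pole.* Here $n=0$, so $H=\sigma=0$. Applying $\eth$ to (4.4) gives $p=0$, and applying $\bar\eth\eth$ gives $L=0$. Applying $\bar\eth\bar\eth$ to (4.5) then gives $0=-72-72-\frac{16}3$, which is false.

In the other two cases we choose the frame so that $n>0$ at the zero, and we write $p=inX$ and $\tau=inY$.

*Case 2: $0<|z|<1$.* Here $H=0$. Apply $\eth$ to (4.4), and both $\eth$ and $\bar\eth$ to (4.5). The result is
$$5zX+i\sigma\bar X=z+i\sigma,\qquad (12F-10iz)Y=2\sigma(X-11),$$
$$2\bar\sigma Y+(12F-10iz)(X+1)=20\sigma-\tfrac{68}3iz .$$
Put $\kappa=i\sigma/z$ and $d=10+12iF/z$. By (6.1), $|\kappa|\le1$, so the first equation gives $|X|\le\frac12$. Eliminating $Y$ from the other two,
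$$d-20\kappa-\tfrac{68}3=-dX-4|\kappa|^2(11-X)/d .$$
The right side has modulus at most $|d|/2+46/|d|<|d|$.

By (6.2), $\kappa$ is a positive multiple of $2-3iF/z$. The left side therefore has real part below $-10$, and its imaginary part has modulus at least $|\operatorname{Im}d|$. Its modulus exceeds $|d|$, a contradiction.

*Case 3: the equator.* Here $n=1$. Put $M=6F$. By (6.2), $\sigma$ is real and $M\sigma=-\frac13$. The same three derivatives now give
$$HX+\sigma\bar X=5H+\sigma,\quad (H+M)Y=\sigma(X-11),\quad \sigma Y+(M-H)X=10\sigma-M-9H .\tag{6.3}$$
The imaginary parts of these equations force $X$ and $Y$ to be real. If $H\ne\sigma$ this follows from the first and third. If $H=\sigma$ it follows from the last two, whose determinant is then $\pm M^2$.

The first equation shows that $h_0=H+\sigma$ is not zero. Twice the first plus the other two gives $(h_0+M)(X+Y)=h_0-M$, so $h_0+M\neq0$. With $y=-M/(h_0+M)$ and $E=7+4y-y^2$, the solution of (6.3) is
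$$\frac M{h_0}=-\frac y{1+y},\qquad \frac\sigma{h_0}=\frac{2-y}E,\qquad X=5-\frac{4\sigma}{h_0},\qquad Y=1+2y-X .\tag{6.4}$$
Condition (6.1) becomes $(3+6y-y^2)/E\ge0$. Together with $M\sigma<0$, this leaves
$$0<y<2\qquad\text{or}\qquad y\ge3+2\sqrt3 .\tag{6.5}$$
The second derivatives of (4.4)–(4.5) give four linear equations for the three unknowns $\eth\tau$, $\eth p$ and $L$. Appendix A shows that they are incompatible throughout the range (6.5). ∎

## 7 Nonexistence of conformally flat slices

We can now state the main result.

**Theorem 2.** *Let $ma\neq0$. No slice of type I or II of the Kerr spacetime is conformally flat in a neighbourhood of infinity. More precisely, its Cotton–York tensor has a non-zero asymptotic expansion.*

*Proof.* Suppose that the expansion of $C$ vanishes.

Assume first that the slice is of type I with $\mathbf v\neq0$. This case was treated in [7] for a slightly smaller class of slices, and we include the short argument. Write $f=\mathbf v\cdot\mathbf x+f_1$, and let $\delta'$ be the flat metric $\delta-\mathbf v\otimes\mathbf v$. Then
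$$h=\delta'+\frac{2m}r(dr^2+\mathbf v\otimes\mathbf v)-2\operatorname{sym}(\mathbf v\otimes df_1)+O(r^{-2}).$$
Every tensor $\operatorname{sym}(\mathbf v\otimes d\lambda)$ is a Lie derivative of $\delta'$, and $\mathcal L_{\partial_r}\delta=(2/r)(\delta-dr^2)$. Modulo Lie derivatives and multiples of $\delta'$, the perturbation is therefore $(4m/r)\mathbf v\otimes\mathbf v$.

The block of its linearized Cotton–York tensor transverse to $\mathbf v$ is, up to a rotation and a non-zero factor, the derivative along $\mathbf v$ of the trace-free transverse Hessian of $1/r$. This is not zero, a contradiction.

Next let the slice be of type I with $\mathbf v=0$. Proposition 6 excludes the critical case. In the supercritical case Proposition 4 shows that the leading term is radial. Proposition 5 then applies, with $f_0$ the spherical mean of $f$.

If the slice is of type II but not of type I, then $df_0\gg1/r$, and Proposition 5 applies directly.

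In both remaining cases the expansion of $f$ is independent of $\varphi$. Formal series $\sum c_{\alpha l}r^\alpha(\log r)^l$ with constant coefficients form an integral domain which is stable under $d/dr$ and contains $\mathbb R(r)$. Let $\mathbb F$ be its field of fractions. Taking the Taylor series of each $F_{\alpha l}$ at $\theta=0$, we obtain an element of $\mathbb F[[\theta^2]]$ with $C=0$ and $h_{rr}=1+o(1)$. This contradicts Proposition 1. ∎

**Remark.** By the criterion of [2], it follows that the tensor $P^r{}_aP^s{}_bP^q{}_c\bar\nabla_{[r}L^0_{s]q}$ of [1] cannot vanish for a foliation of Kerr which has a leaf of type I or II.

## 8 Examples

Static axially symmetric spacetimes behave quite differently. An asymptotically flat Weyl solution [13] has the form
$$g=-e^{2\lambda}dt^2+e^{-2\lambda}\left[e^{2\nu}(dr^2+r^2d\theta^2)+r^2\sin^2\theta\,d\varphi^2\right],\qquad \lambda=\sum_{l\ge0}a_lr^{-l-1}P_l(z),$$
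with the series convergent for large $r$. Put $x=1/r$. Both $\lambda$ and $\nu/(1-z^2)$ are holomorphic for $|z|\le3$ and small $|x|$, and
$$\nu=-(1-z^2)\left(\tfrac12a_0^2x^2+2a_0a_1zx^3+O(x^4)\right).$$

**Theorem 3.** *For every asymptotically flat Weyl solution and every sufficiently large $c$, there is a real analytic function $w(x,z)$ near $\{0\}\times[-1,1]$, with $w(x,0)=c$, such that the hypersurfaces*
$$t=\frac1r\,w\Big(\frac1r,\cos\theta\Big)+\text{const}$$
*are spacelike and conformally flat for large $r$. They foliate a neighbourhood of infinity and have $K=O(r^{-3})$.*

*Proof.* For $f=xw$ the induced metric is conformal to $d\varphi^2+q$, where
$$q=\sin^{-2}\theta\left[e^{2\nu}(ds^2+d\theta^2)-e^{4\lambda}x^2df^2\right].$$
By Lemma 1 it suffices to solve $\mathcal K(q)=-1$. By the Gauss equation, $\mathcal K(q)$ depends only on the 2-jet of $w$ and is affine in $w_{zz}$.

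For every smooth $w$, the function $\mathcal K(q)$ tends to $-1$ at the axis. The pseudotensor $C$ vanishes on the axis, by the rotation and reflection symmetries. Moreover $|C|$ is a constant multiple of $|d\mathcal K|/|\partial_\varphi|^2$. Hence $\mathcal K(q)+1$ is divisible by $(1-z^2)^2$, as a holomorphic function of $x$, $z$ and the jet of $w$.

Let $\mathsf D=x\partial_x$. For $w=0$,
$$\mathcal K(q)=-e^{-2\nu}\left(1+\sin^2\theta\,(\mathsf D^2\nu+\nu_{\theta\theta})\right).$$
The terms of order $x^2$ and $x^3$ cancel, leaving $\mathcal K+1=(1-z^2)^2x^4\Upsilon(z)+O(x^5)$ for a polynomial $\Upsilon$.

The leading contribution of $f$ can be computed in Minkowski space. With $\rho=r\sin\theta$, it is $-\rho^2$ times the determinant of the meridional block of $\nabla\nabla f-(\partial_\rho f/\rho)\delta$. The equation $\mathcal K=-1$ therefore takes the form
$$\left[(\mathsf D+1)(\mathsf D+3)w+zw_z\right]w_{zz}-\left[(\mathsf D+2)w_z\right]^2=\Upsilon(z)+x\,\Theta,\tag{8.1}$$
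where $\Theta$ is holomorphic in $x$, $z$ and the 2-jet of $w$, and affine in $w_{zz}$.

At $x=0$ this is the ordinary differential equation
$$(3w_0+zw_0')w_0''-4w_0'^2=\Upsilon .\tag{8.2}$$
For $w_0/c$ the source is $\Upsilon/c^2$. So for large $c$ the solution with $w_0(0)=c$ and $w_0'(0)=0$ is holomorphic on $|z|\le3$, and $3w_0+zw_0'$ does not vanish there. Writing $w=w_0+y$, we can solve (8.1) for the top derivative:
$$y_{zz}=\Psi(x,z,y,y_z,\mathsf Dy,\mathsf Dy_z,\mathsf D^2y),\qquad \Psi(0,z,0,\dots,0)=0 .$$

We use a weighted norm, as in the standard proofs of the Cauchy–Kovalevskaya theorem. On series $y=\sum_{n\ge1}y_n(z)x^n$ with holomorphic coefficients, put
$$\|y\|=\sum_nx_0^n\sup_{|z|\le2}e^{-\Lambda n|z|}|y_n(z)|,\qquad \Lambda\ge1 .$$
This norm is complete and submultiplicative. The operator $\mathsf I=\int_0^z$ satisfies $\|\mathsf Iy\|\le\|\mathsf D\mathsf Iy\|\le\|y\|/\Lambda$.

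Set $y=\mathsf I^2Y$. Each of the last five arguments of $\Psi$ then has norm at most $\|Y\|/\Lambda$, while $\|x\|=x_0$. Near the origin, substitution into $\Psi$ is Lipschitz with a constant independent of $\Lambda$ and $x_0$. For large $\Lambda$ and small $x_0$, the map $Y\mapsto\Psi$ is therefore a contraction of a small ball.

Its fixed point is real for real arguments and converges for $|x|<x_0e^{-2\Lambda}$. Since $df=O(r^{-2})$, the resulting slices are spacelike for large $r$ and have $K=O(r^{-3})$. ∎

**Example.** The Curzon solution has $\lambda=-m/r$ and $\nu=-m^2\sin^2\theta/2r^2$, which gives $\Upsilon=m^4/2$. Its quadrupole moment is not zero, so the obstruction of [6] does not vanish. Nevertheless Theorem 3 provides conformally flat slices with
$$t=\frac{w_0(z)}r+O(r^{-2}),\qquad w_0=c+\frac{m^4z^2}{12c}+O(c^{-3}).$$
The harmonic of degree two in $w_0$ cancels the obstruction. Since the coefficients $a_l$ are free, Theorem 3 gives an infinite-dimensional family of counterexamples to the conjecture of [6], in the setting of asymptotic ends used there.

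## Appendix A: The compatibility condition on the equator

We work at the zero of Case 3 in Proposition 6. There
$$\eth V=2\sigma,\quad\bar\eth V=2H,\quad \eth\eth V=2iY,\quad \eth\bar\eth V=\bar\eth\eth V=2i(X+1),\quad \bar\eth\bar\eth V=-2i(X-1).$$
Also $\eth F=i$, $\eth z=1$, $\bar\eth n=0$ and $\eth\bar\eth n=\bar\eth\bar\eth n=-2$.

Apply $\eth\eth$ to (4.4), and $\eth\eth$, $\bar\eth\eth$ and $\bar\eth\bar\eth$ to (4.5). In this order, the four equations are
$$\begin{pmatrix}0&2H&-2\sigma\\2H+M&-2\sigma&0\\ \sigma&M&-\sigma\\0&2\sigma&M-2H\end{pmatrix}\begin{pmatrix}\eth\tau\\ \eth p\\ L\end{pmatrix}=\begin{pmatrix}R_1\\R_2\\R_3\\R_4\end{pmatrix}.$$
To make the right sides homogeneous in $(H,\sigma,M)$, we insert the factor $N=-3M\sigma$, which equals $1$:
$$\begin{aligned}
R_1&=N(XY+X^2-10X-Y+1),\\
R_2&=24\sigma^2+12NY,\\
R_3&=18H\sigma-6M\sigma+N\left[11(X+1)-10Y-(X+1)(X+Y)\right],\\
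R_4&=36H^2-24\sigma^2-2MH-4M\sigma+N(X^2-Y^2-30X-11).
\end{aligned}$$

A solution can exist only if the $4\times4$ matrix obtained by appending the column $(R_i)$ is singular. Substituting (6.4) and expanding along that column, its determinant is
$$\frac{8\,h_0^5\,y\,(2-y)\,\mathcal P(y)}{E^3(1+y)^4},$$
where
$$\mathcal P=57y^8-584y^7+333y^6+7428y^5+3051y^4-29170y^3-48273y^2-27276y-4788 .$$

As a check on this homogeneous identity, take $y=1$ and $h_0=4$. Then $(H,\sigma,M,X,Y,N)=(3.6,\,0.4,\,-2,\,4.6,\,-1.6,\,2.4)$ and $(R_i)=(-71.04,\,-42.24,\,176.64,\,167.36)$. Both sides equal $-50801.664$.

It remains to show that $\mathcal P$ has no zero in the range (6.5).

For $0<y\le2$ we have $57y^8<584y^7$, and
$$333y^6+3051y^4+(7428y^5-29170y^3)\le(5328+12204+1084)\,y^2<48273y^2 .$$
Hence $\mathcal P<0$.

For $y\ge6.4$, which includes $y\ge3+2\sqrt3$, consider the cubic $57y^3-584y^2+333y+7428$. Its minimum on $y\geq0$ is attained near $y=6.53$ and exceeds $500$. Therefore
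$$\mathcal P>y^3(500y^2+3051y-29170)-48273y^2-27276y-4788>10000\,y^3-53000\,y^2>0 .$$

The determinant is thus non-zero throughout (6.5). This completes the proof of Proposition 6.
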